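\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Indefinite elliptic equations]{Universal bounds and Liouville theorems for indefinite elliptic equations of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a universal bound for nonnegative solutions of $Pu=Ku^p$ near a regular zero of $K$, for every $p>1$. This extends the estimate of Chen and Li for the scalar curvature equation to all Riemannian manifolds and to higher order operators. It also shows that $(-\Delta)^\sigma u=x_1u^p$ has no nontrivial nonnegative solution, bounded or not, for any $\sigma>0$.
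\end{abstract}

\maketitle

{\small
\noindent{\bf Keywords:} A priori estimates; Nonexistence; Sign-changing curvature; Moving spheres

\noindent{\bf 2020 Mathematics Subject Classification:} 35B45; 35B53; 35J30; 35R11; 53C21
\tableofcontents
}

\section{Introduction and main result}

This paper concerns the equation
\begin{equation}\label{eq:main}
Pu=K(x)u^p,\qquad u\ge0\qquad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge1$, $1<p<\infty$, and $K$ changes sign. The operator $P$ has order $2\sigma$ and is of one of two kinds.
\begin{itemize}
\item[(L)] $\sigma=m$ is a positive integer and $P=(-\Delta_g)^m+Q$. Here $g$ is a smooth Riemannian metric on $\Omega$, and $Q$ is a linear differential operator of order at most $2m-1$ with smooth real coefficients.
\item[(N)] $\sigma>0$ is not an integer, $g$ is the Euclidean metric, and $P=(-\Delta)^\sigma$. In this case $u$ is defined and nonnegative on $\R^n$, and $\int_{\R^n}u\,(1+|x|)^{-n-2\sigma}dx<\infty$, so that $Pu$ makes sense.
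\end{itemize}
By a solution we mean a function $u\in C^1(\Omega)$ that satisfies \eqref{eq:main} in the sense of distributions.

For $p=(n+2\sigma)/(n-2\sigma)$, equations of this form prescribe the scalar curvature or the $Q$-curvature of a conformal metric. Compactness theorems such as those of Li and Zhu \cite{LZ} and of Jin, Li and Xiong \cite{JLX} assume that $K>0$. When $K$ changes sign, one must also exclude blow-up at the zeros of $K$. Rescaling at a regular zero leads to the case $a=1$ of the equation
\begin{equation}\label{eq:model}
(-\Delta)^\sigma u=|x_1|^a\sgn(x_1)\,u^p,\qquad u\ge0\qquad\text{in }\R^n.
\end{equation}
Liouville theorems for such indefinite problems go back to Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN}. For $\sigma=1$, Lin \cite{Lin} treated the critical exponent and odd integers $a$, and Du and Li \cite{DL} excluded bounded solutions for all $p>1$. For $0<\sigma<1$, nonexistence was proved under boundedness or growth hypotheses in \cite{CZ,BDGQ,CLZ}. Very recently, Wei, Xu and Yang \cite{WXY} treated bounded solutions of the polyharmonic equation with $a=1$.

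A Liouville theorem for bounded solutions yields a priori estimates only for subcritical $p$. At the critical exponent it does not exclude bubbles whose centres approach $\{K=0\}$. For the scalar curvature on the round sphere, this difficulty was overcome by Chen and Li \cite{CL1}.

\begin{theorem}[Chen and Li]\label{thm:CL}
Let $n\ge3$, and let $K\in C^\infty(\mathbb S^n)$ have $0$ as a regular value. There are $\varepsilon,C>0$ such that every positive solution of
\[
-\Delta_{\mathbb S^n}u+\tfrac{n(n-2)}4u=Ku^{\frac{n+2}{n-2}}\qquad\text{on }\mathbb S^n
\]
satisfies $u\le C$ on $\{K\le\varepsilon\}$.
\end{theorem}

Their proof uses a Kelvin transform to make $\{K>0\}$ locally convex. Moving planes, with an auxiliary function, then give monotonicity in a cone of directions, which turns an integral bound into a pointwise one. The same approach handles the Laplacian in flat domains with other exponents \cite{CL2,CL3}.

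Two features of the equation are essential in that argument. The metric is conformally flat, so that exact reflections exist. Moreover, $-\Delta+c(x)$ satisfies the maximum principle for every $c\ge0$, which takes care of the region $\{K<0\}$. The first feature is lost on a general manifold, and the second is lost when $\sigma>1$. To our knowledge it has remained open whether Theorem \ref{thm:CL} holds on general manifolds, whether it holds for operators of higher order, and whether the Liouville theorem for \eqref{eq:model} holds for all orders without a bound on $u$.

We answer the three questions affirmatively, by means of one local estimate.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $p>1$, $a>0$, and let $P$ be as in {\rm(L)} or {\rm(N)}. Let $K=|\rho|^a\sgn\rho$, where $\rho\in C^{2m}(\Omega)$ in case {\rm(L)} and $\rho\in C^2(\Omega)$ in case {\rm(N)}. Suppose that $x_0\in\Omega$, $\rho(x_0)=0$ and $\nabla\rho(x_0)\ne0$. Then there are $\delta,C>0$ such that every solution of \eqref{eq:main} satisfies
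\[
u\le C\qquad\text{in }B_\delta(x_0).
\]
The constants are independent of $u$, and are uniform for $p$ in a compact subset of $(1,\infty)$.
\end{theorem}

There is no boundary condition, energy bound or upper restriction on $p$, and no sign condition on $(-\Delta_g)^ju$. For the flat Laplacian the estimate is essentially that of Chen and Li.

\begin{corollary}\label{cor:Liouville}
For all $n\ge1$, $\sigma>0$, $a>0$ and $p>1$, the only solution of \eqref{eq:model} is $u\equiv0$.
\end{corollary}

The proof is given in Section \ref{sec:proof}. Its starting point is the idea with which Xiang \cite{Xiang}, following Li and Lin \cite{LL}, removed the boundedness assumption from a Liouville theorem of Cabr\'e and Tan \cite{CT}. One reflects in spheres centred \emph{outside} the region of interest. The caps are then compact, and the reflection can be started and continued without any information at infinity. We use geodesic spheres centred in $\{K<0\}$, and we work with an integral form of the equation, as in \cite{CLO,Li}.

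Two further ingredients replace the features listed above. First, the reflection is not a symmetry of $P$, but it respects the Green kernel up to a factor $e^{As}$, where $s$ is the distance to the sphere. This loss is absorbed by the growth of $K$, since $|\nabla K|/K$ is large in a thin cap. (Moving spheres on manifolds, with additive corrections, appear in \cite{LZh}.) Second, we localise the equation at a scale proportional to the local thickness of the cap. At that scale the negative part of $K$ enters with a favourable sign, and everything farther away is controlled by an $L^1$ bound. The required estimates are prepared in Section \ref{sec:prelim}. Section \ref{sec:ext} contains the extension of Theorem \ref{thm:CL} to closed manifolds.

We write $B_r(x)$ for Euclidean balls in the coordinates being used, $B_r=B_r(0)$, and $d_g$ for the Riemannian distance. The transpose of $P$ with respect to Lebesgue measure is $P^t$. We set
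\[
\Gamma=\{\rho=0\},\qquad f=Ku^p,\qquad \alpha=\frac{2\sigma+a}{p-1},\qquad \beta=n-2\sigma .
\]
Positive constants $c,C,C_0,\dots$ never depend on $u$, and are uniform for $p$ in compact subsets of $(1,\infty)$.

\section{Some preliminaries}\label{sec:prelim}

Since $p$ is unrestricted, we may add variables. If $u$ solves \eqref{eq:main}, then $(x,z)\mapsto u(x)$ solves an equation of the same kind in $\Omega\times\R^j$. In case (L), replace $\Delta_g$ by $\Delta_g+\Delta_z$. In case (N), the weighted integrability is preserved, and
\[
\int(-\Delta_{x,z})^\sigma\phi\,dz=(-\Delta_x)^\sigma\int\phi\,dz
\]
for test functions $\phi$. We therefore assume in this section and the next that
\[
\beta=n-2\sigma>1 .
\]

The first lemma is a scale invariant integral bound across $\Gamma$. Its proof is a variant of the test function method \cite{MP}. Define
\[
[u]_{x,r}=\begin{cases}
\displaystyle r^{-n}\int_{B_r(x)}u\,dy&\text{in case (L)},\\[3mm]
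\displaystyle r^{-n}\int_{\R^n}u(y)\Big(1+\frac{|y-x|}r\Big)^{-n-2\sigma}dy&\text{in case (N)}.
\end{cases}
\]

\begin{lemma}\label{lem:L1}
Under the assumptions of Theorem \ref{thm:main}, there is $r_1>0$ such that $[u]_{x,r}\le Cr^{-\alpha}$ whenever $|x-x_0|\le r_1$, $0<r\le r_1$ and $\dist(x,\Gamma)\le r$.
\end{lemma}

\begin{proof}
After a rotation, $\nabla\rho(x_0)$ is a positive multiple of $e_n$. For $\bar x\in\Gamma$ near $x_0$ and small $r$, put
\[
v(y)=r^\alpha u(\bar x+ry),\qquad \rho_r(y)=r^{-1}\rho(\bar x+ry),\qquad K_r=|\rho_r|^a\sgn\rho_r .
\]
Then $P_rv=K_rv^p$, where $P_r$ is the rescaled operator. It suffices to bound $\int_{B_c}v$ for some $c>0$ in case (L), and $\int v\,(1+|y|)^{-n-2\sigma}$ in case (N). The lemma then follows by taking $\bar x$ nearest to $x$ and multiplying $r$ by a constant.

\emph{Case} (N). If $\phi\in C_c^\infty(\R^n)$, then outside the support of $\phi$ we have
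\begin{equation}\label{eq:tail}
(-\Delta)^\sigma\phi(y)=\gamma\int\phi(z)|y-z|^{-n-2\sigma}dz,
\end{equation}
with a constant $\gamma\ne0$, because $\sigma$ is not an integer. Let $\iota=-\sgn\gamma$ and $B=B_{1/2}(\iota e_n)$, so that $\iota K_r\ge c$ on $B$. Fix a smooth $\phi$ that is positive in $B$ and zero elsewhere. The function $\iota(-\Delta)^\sigma\phi$ is continuous, and it is at most $-c(1+|y|)^{-n-2\sigma}$ outside $B$. It is therefore also negative near $\partial B$, and
\[
\iota(-\Delta)^\sigma\phi\le-c(1+|y|)^{-n-2\sigma}+C\phi\qquad\text{in }\R^n .
\]
Testing the equation with $\iota\phi$ gives
\[
c\int v^p\phi+c\int v\,(1+|y|)^{-n-2\sigma}\le C\int v\phi .
\]
Young's inequality yields the bound.

\emph{Case} (L). Write $y=(y',y_n)$. On any fixed bounded set, $\rho_r$ is bounded in $C^{2m}$ and $\partial_n\rho_r\ge c$. Fix $\Lambda$ such that $|\rho_r|>1$ for $|y'|\le1$, $|y_n|=\Lambda$. We work in the cylinder $|y'|\le1$, $|y_n|\le\Lambda$.

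Choose an integer $k$ with $k-2m\ge(k+a)/p$. Choose $\Phi\in C^{2m}(\R)$, vanishing for $|t|\ge1$, such that
\[
t\Phi(t)>0\ \text{ for }0<|t|<1,\qquad(-1)^m\Phi^{(2m)}(0)<0,
\]
and $|\Phi(t)|=(1-|t|)^k$ for $|t|<1$ close to $1$. This is possible since $2m\ge2$: we may take $\Phi(t)=t-(-1)^mt^{2m}$ near $0$. For $0<\varepsilon<1$ let
\[
\eta=1-|y'|^2,\qquad t=\frac{\rho_r}{\varepsilon\eta},\qquad\phi=\eta^k\Phi(t)
\]
in the open cylinder, and let $\phi=0$ elsewhere. Then $K_r\phi\ge0$.

Where $|t|\le1$, we have $|\nabla^jt|\le C\varepsilon^{-1}\eta^{-j}$ for $1\le j\le2m$, and $\partial_nt\ge c(\varepsilon\eta)^{-1}$. Hence $\phi\in C_c^{2m}$, and the chain rule gives
\[
P_r^t\phi=\varepsilon^{-2m}\eta^{k-2m}\Big((-1)^m\,b\,\Phi^{(2m)}(t)+O(\varepsilon)\sum_{j<2m}|\Phi^{(j)}(t)|\Big),
\]
with a function $b$ satisfying $c\le b\le C$. We can thus fix $t_0\in(0,1)$, and then $\varepsilon$, so that $P_r^t\phi\le-c\eta^{k-2m}$ where $|t|\le t_0$.

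Where $t_0\le|t|\le1$, the choice of $k$ gives $|\Phi^{(j)}|\le C|\Phi|^{1/p}$ for $j\le2m$. There we also have $K_r\phi\ge c\eta^{k+a}|\Phi|$, so that $|P_r^t\phi|\le C(K_r\phi)^{1/p}$. Testing with $\phi$, we obtain
\[
\int K_r\phi\,v^p+c\int_{\{|t|\le t_0\}}\eta^{k-2m}v\le C\int(K_r\phi)^{1/p}v\le\frac12\int K_r\phi\,v^p+C,
\]
where all integrals are over the cylinder. Since $\rho_r(0)=0$, the set $\{|t|\le t_0,\ \eta\ge1/2\}$ contains a ball $B_c$. This proves the lemma.
\end{proof}

Next we describe a local Green kernel. We shall use the following remark. In any smooth chart, let $q_1,q_2$ be two of the functions
\begin{equation}\label{eq:q}
d_g(x,y)^2,\qquad g_{ij}(x)(x-y)^i(x-y)^j,\qquad g_{ij}(y)(x-y)^i(x-y)^j .
\end{equation}
Near the diagonal, $q_1-q_2$ is smooth and is $O(|x-y|^3)$. Hence $\log(q_1/q_2)$ has bounded gradient off the diagonal, and so it is Lipschitz.

\begin{proposition}\label{prop:G}
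Every point of $\Omega$ is the centre of a ball $U$ on which there is a positive kernel $G(x,y)$, smooth for $x\ne y$, with the following properties.
\begin{itemize}
\item[(i)] In case {\rm(N)}, $G=c|x-y|^{-\beta}$ is the fundamental solution of $P$. In case {\rm(L)}, $P_y^tG(x,y)=\delta_x+R(x,y)$, with $R$ smooth on $\overline U\times\overline U$.
\item[(ii)] $|\nabla_{x,y}^jG(x,y)|\le C_j|x-y|^{-\beta-j}$ for all $j\ge0$.
\item[(iii)] The function $\log\big(G(x,y)\,d_g(x,y)^\beta\big)$ is Lipschitz on $U\times U$.
\end{itemize}
\end{proposition}

\begin{proof}
Only case (L) needs an argument. We use two standard facts.

First, $P$ has a parametrix: a pseudodifferential operator $E$ such that $EP-I$ has a smooth kernel, and whose symbol equals $|\xi|_{g(x)}^{-2m}$ for $|\xi|\ge1$, modulo $S^{-2m-1}$ \cite[Section 18.1]{H}. Second, the kernel $\mathsf k(x,x-y)$ of an operator with symbol in $S^\mu$, $-n<\mu<0$, is smooth off the diagonal and satisfies
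\[
|\nabla_x^i\nabla_z^j\mathsf k(x,z)|\le C_{ij}|z|^{-n-\mu-j}
\]
\cite[Chapter VI, Section 4]{S}.

Let $G$ be the kernel of $E$. Then (i) and (ii) hold. Since $\beta>1$, the Fourier transform of $|\xi|_{g(x)}^{-2m}$ and the second fact with $\mu=-2m-1$ give
\[
G(x,y)=c\sqrt{\det g(x)}\,\big(g_{ij}(x)(x-y)^i(x-y)^j\big)^{-\beta/2}+G_1(x,y),
\]
where $|G_1|\le C|x-y|^{1-\beta}$ and $|\nabla_{x,y}G_1|\le C|x-y|^{-\beta}$. If $U$ is small, the ratio of $G$ to the first term lies in $[1/2,2]$ and has bounded gradient. Together with the remark on \eqref{eq:q}, this gives positivity and (iii).
\end{proof}

The last lemma localises the equation. Its remainder involves only an average of $u$, and no bound on $f$.

\begin{lemma}\label{lem:rep}
Let $u\ge0$ be a $C^1$ solution of $Pu=f$ in $\Omega$, with $f$ continuous. Let $B_r(x_*)\subset U$, $r\le1$ and $0<\kappa<1/2$. Let $\chi\in C_c^\infty(B_r(x_*))$ equal $1$ on $B_{2\kappa r}(x_*)$ and satisfy $|\nabla^j\chi|\le\Lambda_jr^{-j}$. Then, in $B_{\kappa r}(x_*)$,
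\[
u(\xi)=\int G(\xi,y)\chi(y)f(y)\,dy+h(\xi),\qquad |h|+r|\nabla h|\le C[u]_{x_*,r}.
\]
The constant depends only on $P$, $U$, $\kappa$ and finitely many of the $\Lambda_j$.
\end{lemma}

\begin{proof}
For $\xi\in B_{\kappa r}(x_*)$, write $P_y^t(\chi G(\xi,\cdot))=\delta_\xi+T(\xi,\cdot)$.

In case (L), $T=\chi R+[P^t,\chi]G(\xi,\cdot)$ is supported in $B_r(x_*)$. The commutator vanishes for $|y-\xi|<\kappa r$, so Proposition \ref{prop:G}(ii) gives $|T|+r|\nabla_\xi T|\le Cr^{-n}$.

In case (N), rescale to $r=1$, $x_*=0$. Then $T=-(-\Delta)^\sigma\big((1-\chi)G(\xi,\cdot)\big)$. The function in brackets has bounded derivatives of all orders in $(\xi,y)$, so $T$ and $\nabla_\xi T$ are bounded. For $|y|\ge2$, formula \eqref{eq:tail} gives
\[
T(\xi,y)=\gamma c\int|z|^{-\beta}\chi(\xi+z)|y-\xi-z|^{-n-2\sigma}dz .
\]
After scaling back, it follows that
\[
|T|+r|\nabla_\xi T|\le Cr^{-n}(1+|y-x_*|/r)^{-n-2\sigma}.
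\]

In both cases, test the equation with $\chi(y)\int G(\xi,y)\phi(\xi)\,d\xi$, where $\phi\in C_c^\infty(B_{\kappa r}(x_*))$. This proves the formula with $h(\xi)=-\int T(\xi,y)u(y)\,dy$, and the bounds on $h$ follow from those on $T$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\nu$ be the $g$-unit normal to $\Gamma$ at $x_0$ that points into $\{K>0\}$. The theorem rests on the following weak form of monotonicity.

\begin{lemma}\label{lem:key}
There are $\delta,\ell_0,C>0$, with $\ell_0$ as small as we wish, such that every solution satisfies
\[
u(x)\le C\big(u(\exp_x(\ell\zeta))+1\big)
\]
whenever $x\in B_\delta(x_0)$, $K(x)>0$, $\ell_0\le\ell\le2\ell_0$, and $\zeta$ is a $g$-unit vector at $x$ with $|\zeta-\nu|<\delta$.
\end{lemma}

We first deduce the main results from it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\ell_0$ and then $\delta$ so small that the points $\exp_x(\ell\zeta)$ lie in $B_{r_1}(x_0)$ and in a normal neighbourhood of $x$. For $x$ in a smaller ball $B_{\delta'}(x_0)$, the admissible vectors $\zeta$ form a set whose spherical measure is bounded below. Integrate the inequality of Lemma \ref{lem:key} over $(\ell,\zeta)$. By Lemma \ref{lem:L1},
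\[
u(x)\le C\int_{B_{r_1}(x_0)}u+C\le C\qquad\text{if }x\in B_{\delta'}(x_0)\text{ and }K(x)>0 .
\]
Thus $f\le C$ in all of $B_{\delta'}(x_0)$. Apply Lemma \ref{lem:rep} with $x_*=x_0$, a fixed small $r\le\delta'$, and $0\le\chi\le1$. The kernel $G$ is positive and integrable, and $[u]_{x_0,r}\le C$. Hence $u\le C$ in $B_{\kappa r}(x_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Liouville}]
If $u$ solves \eqref{eq:model}, so does $R^\alpha u(R\,\cdot)$ for every $R>0$. Theorem \ref{thm:main}, with $\rho=x_1$ and $x_0=0$, gives $u\le CR^{-\alpha}$ in $B_{\delta R}$. Let $R\to\infty$.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $U$ and $G$ be given by Proposition \ref{prop:G} at $x_0$.

\smallskip
\emph{Step 1. Spheres centred in $\{K<0\}$.}
Fix a small $R>0$ and put $z_0=\exp_{x_0}(-R\nu)$. Let $z$ range over a small closed ball around $z_0$. Then $z$ has a unique nearest point $\bar z$ on $\Gamma$, and $\bar z\to x_0$ as $z\to z_0$.

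Near $\bar z$ we use geodesic polar coordinates $x=(x',x_n)$ with pole $z$. Here $x_n=d_g(z,\cdot)-d_g(z,\bar z)$, and $x'$ is an angular coordinate that vanishes at $\bar z$. These charts are defined on a cube centred at $0$, of size independent of $z$, and they have uniformly bounded derivatives together with their inverses. All constants below are independent of $z$. By the Gauss lemma,
\[
g=dx_n^2+\sum_{i,j<n}g_{ij}(x)\,dx^idx^j .
\]

In the chart, $\Gamma$ is a graph $x_n=\varphi(x')$, and $K$ has the sign of $x_n-\varphi(x')$. The Hessian of $d_g(z,\cdot)$ at $\bar z$ is at least $1/(2R)$ on $T_{\bar z}\Gamma$, while the second fundamental form of $\Gamma$ is bounded. So $\varphi$ has a nondegenerate minimum at $0$ if $R$ is small. After shrinking the cube, we have
\begin{equation}\label{eq:phi}
\varphi(x')\ge c|x'|^2,\qquad|\nabla\varphi(x')|\le C|x'|,\qquad\varphi(0)=0,\qquad c\le\partial_n\rho\le C .
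\end{equation}

From now on we work in this chart. We include its Jacobian in $G$, so that Lemma \ref{lem:rep} holds with the Lebesgue measure of the chart. By Proposition \ref{prop:G}(iii) and the remark on \eqref{eq:q},
\[
G(x,y)=e^{\psi(x,y)}q(x,y)^{-\beta/2},\qquad q(x,y)=|x'-y'|_y^2+(x_n-y_n)^2 .
\]
Here $|\cdot|_y$ is the norm defined by $(g_{ij}(y))_{i,j<n}$, and $\psi$ is bounded and Lipschitz. Fix $A>0$ such that the Lipschitz constant of $\psi$ is at most $A/2$.

\smallskip
\emph{Step 2. Reflection of the kernel.}
The reflection in the geodesic sphere $\{x_n=\lambda\}$ is $x^\lambda=(x',2\lambda-x_n)$. Let $x,y$ lie in the cube, together with their reflections, and suppose that
\[
s=\lambda-x_n>0,\qquad\tau=\lambda-y_n\ge0 .
\]
Define
\[
H(x,\cdot)=G(x,\cdot)-e^{As}G(x^\lambda,\cdot)
\]
and
\begin{align*}
\Theta(x,y)&=e^{\psi(x,y)}\big(q(x,y)^{-\beta/2}-q(x^\lambda,y)^{-\beta/2}\big)\\
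&=\frac\beta2e^{\psi(x,y)}\int_{(s-\tau)^2}^{(s+\tau)^2}\big(|x'-y'|_y^2+t\big)^{-\frac\beta2-1}dt\ \ge0 .
\end{align*}
We claim that, for some constant $A_1$,
\begin{gather}
H(x,y)\le\Theta(x,y),\qquad H(x,y^\lambda)\le-e^{-A_1\tau}\Theta(x,y),\label{eq:H1}\\
\tau\,\Theta(x,y)\le Cs|x-y|^{-\beta},\label{eq:H2}\\
H(x,y)\ge0\quad\text{if}\quad\frac\beta2\log\Big(1+\frac{4s\tau}{q(x,y)}\Big)\ge2As.\label{eq:H3}
\end{gather}

For any point $\xi$ we have $|\psi(x,\xi)-\psi(x^\lambda,\xi)|\le As$. Hence
\[
H(x,\xi)\le e^{\psi(x,\xi)}\big(q(x,\xi)^{-\beta/2}-q(x^\lambda,\xi)^{-\beta/2}\big).
\]
For $\xi=y$ this is the first inequality in \eqref{eq:H1}. For $\xi=y^\lambda$ the right side equals
\[
-\frac\beta2e^{\psi(x,y^\lambda)}\int_{(s-\tau)^2}^{(s+\tau)^2}\big(|x'-y'|_{y^\lambda}^2+t\big)^{-\frac\beta2-1}dt .
\]
Since $\psi(x,y^\lambda)\ge\psi(x,y)-A\tau$ and $|\cdot|_{y^\lambda}\le e^{C\tau}|\cdot|_y$, the second inequality follows.

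Next, $q(x^\lambda,y)=q(x,y)+4s\tau$. This gives \eqref{eq:H3}, and also
\[
\Theta\le Cq^{-\beta/2}\min\{1,s\tau/q\},\qquad q=q(x,y).
\]
If $\tau\le2s$, the first bound in the minimum gives \eqref{eq:H2}. If $\tau>2s$, then $\tau^2\le4(\tau-s)^2\le4q$, and the second bound gives \eqref{eq:H2}.

\smallskip
\emph{Step 3. The caps.}
We shall choose a small $\theta\in(0,1)$, and then a small $\lambda_0>0$ depending on $\theta$. No constant denoted by $c$ or $C$, with or without an index, will depend on $\theta$ or $\lambda_0$ until Step 5.

For $0<\lambda\le\lambda_0$ let
\[
\Sigma_\lambda=\{x:\varphi(x')<x_n<\lambda\},\qquad\omega(x')=\lambda-\varphi(x').
\]
Thus $\Sigma_\lambda$ is the part of $\{K>0\}$ inside the sphere, and $\omega\le\lambda_0$ is its thickness. By \eqref{eq:phi}, $|x'|\le C\sqrt{\lambda_0}$ on $\Sigma_\lambda$, so the caps are relatively compact in the cube. Put
\[
w_\lambda(x)=u(x)-e^{A(\lambda-x_n)}u(x^\lambda),\qquad
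M(\lambda)=\sup_{x\in\Sigma_\lambda}\frac{w_\lambda^+(x)}{\lambda-x_n}\Big(\frac{\omega(x')}\theta\Big)^{\alpha+1}.
\]

Since $u\in C^1$, the quotient $w_\lambda(x)/(\lambda-x_n)$ is continuous in $(x,\lambda)$ up to $x_n=\lambda$. Write $x_n=\lambda-t\,\omega^+(x')$ with $0\le t\le1$, and replace $\omega$ by $\omega^+$ in the definition of $M$. Then $M(\lambda)$ is the maximum, over a fixed compact set of pairs $(x',t)$, of a continuous function of $(x',t,\lambda)$. Hence $M$ is continuous on $[0,\lambda_0]$, with $M(0)=0$.

\smallskip
\emph{Step 4. An inequality for $M$.}
We claim that
\begin{equation}\label{eq:M}
M(\lambda)\le C_0+C_1\theta^{a+p-1}M(\lambda)^p\qquad\text{for }0<\lambda\le\lambda_0 .
\end{equation}
Fix $x\in\Sigma_\lambda$ and write
\[
s=\lambda-x_n,\qquad\omega=\omega(x'),\qquad r=\omega/\theta,\qquad x_*=(x',\lambda),\qquad B=B_{2r}(x_*).
\]
Note that $s\le\omega=\theta r$ and $r\le\lambda_0/\theta$. If $\lambda_0$ is small in terms of $\theta$, then $B$ lies in the cube, and $|\nabla\varphi(y')|\le\theta/4$ for $y\in B$. Therefore
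\begin{equation}\label{eq:omega}
\omega/2\le\omega(y')\le3\omega/2\qquad\text{for }y\in B .
\end{equation}

Let $\chi(y)=\chi_0((y-x_*)/r)$, where $\chi_0\in C_c^\infty(B_2)$ is a fixed radial function with $0\le\chi_0\le1$ and $\chi_0=1$ on $B_1$. Then $\chi(y^\lambda)=\chi(y)$. In the original coordinates, $\chi$ is admissible in Lemma \ref{lem:rep} at a scale $Cr$, with uniform constants, and $x_*$ is within distance $Cr$ of $\Gamma$. Lemmas \ref{lem:L1} and \ref{lem:rep} thus give
\[
u=\int G(\cdot,y)\chi f\,dy+h,\qquad|h|+r|\nabla h|\le Cr^{-\alpha}\qquad\text{in }B_{c_0r}(x_*).
\]
Take $\theta<c_0$, so that this ball contains $x$ and $x^\lambda$. As $r\le1$, we obtain
\begin{equation}\label{eq:w}
w_\lambda(x)\le\int_BH(x,y)\chi(y)f(y)\,dy+C_0\,s\,r^{-\alpha-1}.
\end{equation}
We split $B$ into three parts.

(a) \emph{The part where $y_n\le\varphi(y')$.} Here $f\le0$, and $\tau=\lambda-y_n\ge\omega/2$ by \eqref{eq:omega}. Since $q(x,y)\le Cr^2$ and $s\omega\le r^2$,
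\[
\log\Big(1+\frac{4s\tau}{q(x,y)}\Big)\ge\frac{cs\omega}{r^2}=\frac{cs\theta^2}\omega\ge\frac{cs\theta^2}{\lambda_0}.
\]
If $\lambda_0/\theta^2$ is small, then \eqref{eq:H3} gives $H(x,y)\ge0$. The contribution of this part is nonpositive.

(b) \emph{The part where $y_n\ge\lambda$ and $y^\lambda\notin\Sigma_\lambda$.} Here $f\ge0$, because $\lambda>\varphi(y')$ by \eqref{eq:omega}. Also $H(x,y)\le0$, by the second inequality in \eqref{eq:H1}. This contribution is nonpositive too.

(c) \emph{The set $B\cap\Sigma_\lambda$ and its mirror image.} Here $f\ge0$. The reflection preserves $\chi$ and Lebesgue measure. By \eqref{eq:H1}, the contribution is at most
\begin{equation}\label{eq:pair}
\int_{B\cap\Sigma_\lambda}\Theta(x,y)\big(f(y)-e^{-A_1\tau}f(y^\lambda)\big)^+dy .
\end{equation}

Let $y\in B\cap\Sigma_\lambda$. By \eqref{eq:phi} and \eqref{eq:omega},
\[
0<\rho(y)\le C\omega,\qquad\rho(y^\lambda)\ge\rho(y)+c\tau,\qquad\tau\le3\omega/2 .
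\]
Since $a>0$, it follows that $K(y^\lambda)\ge e^{c_1\tau/\omega}K(y)$. This gain pays for all the losses in the reflection. Indeed, take $\lambda_0$ so small that $c_1/\lambda_0\ge2(A_1+pA)$, and put
\[
V=e^{A\tau}u(y^\lambda),\qquad\mu=\frac{c_1}{2p\,\omega}.
\]
Then
\[
f(y)-e^{-A_1\tau}f(y^\lambda)\le K(y)\big(u(y)^p-(e^{\mu\tau}V)^p\big).
\]
On the other hand, the definition of $M$ and \eqref{eq:omega} give
\[
u(y)\le V+M'\tau,\qquad M'=M(\lambda)(2/r)^{\alpha+1}.
\]
If $u(y)>e^{\mu\tau}V$, then $\mu\tau V\le M'\tau$, and so $u(y)\le M'(\mu^{-1}+\tau)\le C\omega M'$. In that case
\[
u(y)^p-V^p\le p\,u(y)^{p-1}M'\tau\le C\omega^{p-1}(M')^p\tau .
\]
Since $K(y)\le C\omega^a$, we have in all cases
\[
\big(f(y)-e^{-A_1\tau}f(y^\lambda)\big)^+\le C\omega^{a+p-1}(M')^p\tau .
\]
By \eqref{eq:H2}, the integral \eqref{eq:pair} is at most
\[
C\omega^{a+p-1}(M')^ps\int_B|x-y|^{-\beta}dy\le C_1\theta^{a+p-1}M(\lambda)^p\,s\,r^{2\sigma+a+p-1-(\alpha+1)p}.
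\]
The last exponent equals $-\alpha-1$, because $\alpha(p-1)=2\sigma+a$. Insert this in \eqref{eq:w}, multiply by $r^{\alpha+1}/s$, and take the supremum over $x$. This proves \eqref{eq:M}.

\smallskip
\emph{Step 5. Conclusion.}
Fix $\theta<\min\{1,c_0\}$ with $C_1\theta^{a+p-1}(2C_0)^p<C_0$. Then fix $\lambda_0$ as required above; any smaller value is also allowed. By \eqref{eq:M}, $M$ never takes the value $2C_0$. Since $M$ is continuous and $M(0)=0$,
\begin{equation}\label{eq:Mbound}
M(\lambda)<2C_0\qquad\text{for }0<\lambda\le\lambda_0 .
\end{equation}

Let $\ell_0=\lambda_0/2$, and let $x,\zeta,\ell$ be as in the lemma. Choose the centre $z=\exp_x(-R\zeta)$. As $\delta\to0$, we have $z\to z_0$ and $\bar z\to x_0$. For small $\delta$, therefore, $z$ is one of the centres of Step 1, and the coordinates of $x$ in its chart satisfy $\varphi(x')<x_n\le\lambda_0/2$.

Put $\lambda=x_n+\ell/2\le\lambda_0$. Then $x\in\Sigma_\lambda$ and $\omega(x')\ge\ell/2\ge\lambda_0/4$. Moreover $x^\lambda=\exp_x(\ell\zeta)$, since the $x_n$-lines are the unit speed geodesics issuing from $z$. Now \eqref{eq:Mbound} gives
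\[
u(x)\le e^{A\lambda_0}u(\exp_x(\ell\zeta))+2C_0\lambda_0(4\theta/\lambda_0)^{\alpha+1},
\]
which is the assertion of the lemma.
\end{proof}

\section{An extension}\label{sec:ext}

Theorem \ref{thm:CL} covers the whole region $\{K\le\varepsilon\}$, and we now extend our estimate in the same way. Let $(X,g)$ be a closed Riemannian manifold of dimension $n$. We consider two situations.
\begin{itemize}
\item[(L$'$)] $P=(-\Delta_g)^m+Q$ as in (L), and $K\in C^{2m}(X)$.
\item[(N$'$)] $X$ is the round sphere, $0<\sigma<n/2$ is not an integer, $P$ is the conformal fractional Laplacian of order $2\sigma$, and $K\in C^2(X)$.
\end{itemize}
The operator in (N$'$) is characterised by the identity
\begin{equation}\label{eq:stereo}
(-\Delta)^\sigma\big(J^{\frac{n-2\sigma}2}\,u\circ F\big)=J^{\frac{n+2\sigma}2}\,(Pu)\circ F,\qquad J=\frac2{1+|x|^2},
\end{equation}
where $F:\R^n\to\mathbb S^n$ is any inverse stereographic projection; see \cite{JLX}.

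\begin{theorem}\label{thm:closed}
Assume {\rm(L$'$)} or {\rm(N$'$)}. Suppose that $K$ changes sign and has $0$ as a regular value, and let $1<p_0\le p_1<\infty$. Then there are $\varepsilon,C>0$ such that every nonnegative solution of $Pu=Ku^p$ on $X$, with $p_0\le p\le p_1$, satisfies
\[
u\le C\qquad\text{on }\{K\le\varepsilon\}.
\]
\end{theorem}

\begin{proof}
By compactness, it suffices to bound $u$ in a fixed neighbourhood of each point $x_0$ with $K(x_0)\le0$.

In case (L$'$), a chart at $x_0$ puts the equation in the form (L). In case (N$'$), choose a pole that differs from $x_0$ and from some zero of $K$. By \eqref{eq:stereo}, the equation takes the form (N) on $\R^n$, with $K$ multiplied by a power of $J$. This factor is smooth and positive, and it is locally bounded in $C^2$, together with its reciprocal, uniformly for $p_0\le p\le p_1$. The constants in Sections \ref{sec:prelim} and \ref{sec:proof} are therefore uniform. In both cases we add variables if necessary, so that $\beta>1$.

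If $K(x_0)=0$, apply Theorem \ref{thm:main} with $a=1$.

If $K(x_0)<0$, fix a small $r$ such that $K\le-c$ on $B_{2r}(x_0)$. We claim that $[u]_{x_0,r}\le C$. In case (N$'$) this follows from Lemma \ref{lem:L1} at a zero of $K$, since the bound there involves all of $\R^n$. In case (L$'$), let $\phi=\eta^k$, where $0\le\eta\le1$ is smooth, is supported in $B_{2r}(x_0)$, and equals $1$ on $B_r(x_0)$. For large $k$ we have $|P^t\phi|\le C\phi^{1/p}$, so
\[
c\int u^p\phi\le C\int u\,\phi^{1/p},
\]
and the claim follows from Young's inequality. Finally, apply Lemma \ref{lem:rep} with $\chi\ge0$. Since $G>0$ and $\chi f\le0$, we get $u\le h\le C$ near $x_0$.
\end{proof}

The conformal Laplacian, the Paneitz operator and the higher order operators of Graham, Jenne, Mason and Sparling \cite{GJMS} are all of the form (L$'$). Taking $p=(n+2m)/(n-2m)$, we obtain the following.

\begin{corollary}
Let $(X,g)$ be any closed Riemannian manifold of dimension $n>2m$. Let $K\in C^{2m}(X)$ change sign and have $0$ as a regular value. There are $\varepsilon,C>0$ such that every conformal metric $\hat g$ whose $Q$-curvature of order $2m$ equals $K$ satisfies $\hat g\le Cg$ on $\{K\le\varepsilon\}$. In particular, with $m=1$, this holds for the scalar curvature in every dimension $n\ge3$.
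\end{corollary}

Thus a sequence of such metrics can blow up only where $K$ is bounded below by a fixed positive constant. We do not study blow-up in that region.

\begin{thebibliography}{99}

\bibitem{BDGQ} B. Barrios, L. Del Pezzo, J. Garc\'ia-Meli\'an and A. Quaas, \emph{A Liouville theorem for indefinite fractional diffusion equations and its application to existence of solutions}, Discrete Contin. Dyn. Syst. 37 (2017), 5731--5746.

\bibitem{BCN} H. Berestycki, I. Capuzzo-Dolcetta and L. Nirenberg, \emph{Superlinear indefinite elliptic problems and nonlinear Liouville theorems}, Topol. Methods Nonlinear Anal. 4 (1994), 59--78.

\bibitem{CT} X. Cabr\'e and J. Tan, \emph{Positive solutions of nonlinear problems involving the square root of the Laplacian}, Adv. Math. 224 (2010), 2052--2093.

\bibitem{CL1} W. Chen and C. Li, \emph{A priori estimates for prescribing scalar curvature equations}, Ann. of Math. 145 (1997), 547--564.

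\bibitem{CL2} W. Chen and C. Li, \emph{Indefinite elliptic problems in a domain}, Discrete Contin. Dynam. Systems 3 (1997), 333--340.

\bibitem{CL3} W. Chen and C. Li, \emph{Moving planes, moving spheres, and a priori estimates}, J. Differential Equations 195 (2003), 1--13.

\bibitem{CLO} W. Chen, C. Li and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{CLZ} W. Chen, C. Li and J. Zhu, \emph{Fractional equations with indefinite nonlinearities}, Discrete Contin. Dyn. Syst. 39 (2019), 1257--1268.

\bibitem{CZ} W. Chen and J. Zhu, \emph{Indefinite fractional elliptic problem and Liouville theorems}, J. Differential Equations 260 (2016), 4758--4785.

\bibitem{DL} Y. Du and S. Li, \emph{Nonlinear Liouville theorems and a priori estimates for indefinite superlinear elliptic equations}, Adv. Differential Equations 10 (2005), 841--860.

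\bibitem{GJMS} C. R. Graham, R. Jenne, L. Mason and G. Sparling, \emph{Conformally invariant powers of the Laplacian, I: Existence}, J. London Math. Soc. 46 (1992), 557--565.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{JLX} T. Jin, Y.Y. Li and J. Xiong, \emph{The Nirenberg problem and its generalizations: a unified approach}, Math. Ann. 369 (2017), 109--151.

\bibitem{Li} Y.Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. 6 (2004), 153--180.

\bibitem{LL} Y.Y. Li and C.-S. Lin, \emph{A nonlinear elliptic PDE with two Sobolev--Hardy critical exponents}, Arch. Ration. Mech. Anal. 203 (2012), 943--968.

\bibitem{LZh} Y.Y. Li and L. Zhang, \emph{A Harnack type inequality for the Yamabe equation in low dimensions}, Calc. Var. Partial Differential Equations 20 (2004), 133--151.

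\bibitem{LZ} Y.Y. Li and M. Zhu, \emph{Yamabe type equations on three dimensional Riemannian manifolds}, Commun. Contemp. Math. 1 (1999), 1--50.

\bibitem{Lin} C.-S. Lin, \emph{On Liouville theorem and apriori estimates for the scalar curvature equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 27 (1998), 107--130.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001), 1--362.

\bibitem{S} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{WXY} J. Wei, M. Xu and H. Yang, \emph{Liouville theorems for nonlinear polyharmonic equations with indefinite nonlinearities}, arXiv:2611.20600, 2026.

\bibitem{Xiang} C.-L. Xiang, \emph{Nonlinear Liouville problems in a quarter plane}, arXiv preprint, 2015.

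\end{thebibliography}

\end{document}
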